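\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\ETIM}{\mathrm{ETIM}}
\newcommand{\genETIM}{\mathrm{genETIM}}
\newcommand{\posFF}{\mathrm{posFF}}
\newcommand{\XC}{\mathrm{X3C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}

\title{A Short Proof that Model Checking in Finitary Diagrams is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

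\begin{abstract}
Dubut (RAMiCS 2020) defines a path logic for finitary diagrams and shows that model checking for its positive fragment is in PSPACE. Bl\"aser, Dutta, and Okyay (ICALP 2026) prove that this problem is NP-complete over every field. Their hardness proof encodes a graph in a constrained layered poset and analyzes the resulting diagram with Gabriel's theorem.

We give a short, elementary proof of their NP-completeness theorem. For hardness, we reduce directly from exact cover by 3-sets. The diagram consists of a root and one coordinate projection for each set, and the reduction is correct because an invertible matrix has no zero column. A variant of the reduction recovers hardness for formulae without conjunction, again with no representation theory. We also include a compact proof of the matching upper bound, so that the only theorem we take from the literature for these results is the NP-hardness of exact cover.
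\end{abstract}

\section{Introduction}

A basic way to understand a concurrent system is to ask which formulae of a modal logic it satisfies. For transition systems, this idea goes back to Hennessy and Milner \cite{HM80}, whose logic characterizes bisimilarity. In directed algebraic topology, the observations attached to a system are algebraic objects, and Dubut, Goubault, and Goubault-Larrecq \cite{DGG15} organize them into \emph{diagrams}, that is, functors from a small category to a category of observations. Dubut \cite{Dubut20} shows that bisimilarity of diagrams has a logical characterization as well, through \emph{diagrammatic path logic}.

Algorithmic questions arise for \emph{finitary diagrams}, which attach vector spaces to the elements of a finite poset and matrices to its comparable pairs. A formula asks for transitions that agree with prescribed matrices up to changes of basis. To satisfy it, one has to choose both the transitions and the bases. This paper concerns the model checking problem $\posFF_\F$ for negation-free formulae over a field $\F$.

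\subsection{Previous results}

Dubut \cite{Dubut20} guesses the transitions and expresses the existence of the bases in the \emph{existential theory of invertible matrices} ($\ETIM$). He decides this theory through the existential theory of the reals, which yields $\posFF_\Rset\in\PSPACE$. Bl\"aser, Dutta, and Okyay \cite{BDO26} observe that polynomial identity testing suffices for $\ETIM$, and they prove that $\posFF_\F$ is $\NP$-complete for every field $\F$.

Most of the work in their proof goes into the lower bound, for which we know of no other proof. Starting from an instance of \textsc{Clique}, they build a layered poset and label each strictly comparable pair by a union of four sets. They verify an intersection identity for these labels, which turns the poset into a diagram. A second such diagram supplies the formula. Finally, they decide when the formula holds by a rank criterion that comes from Gabriel's theorem for path quivers.

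\subsection{Our contributions}

We replace this lower bound by a direct reduction from exact cover by 3-sets (Theorem~\ref{thm:hard}). The difficulties in \cite{BDO26} come from making the choices one after another along a chain. Products of matrices must then be independent of the path taken, and whole sequences of matrices must be compared up to isomorphism. We make the choices side by side, using a conjunction. They still interact, because all conjuncts share the basis at the root. Our poset has no chain of three elements, so both difficulties disappear, and no auxiliary lemma is needed. The reduction also shows that hardness holds for posets of height one and formulae without nested modalities.

The hard instances of \cite{BDO26} have a different special form: the formula has no conjunction, and all spaces have the same dimension. This is not part of the statement of their theorem, but we recover it too (Theorem~\ref{thm:path}). Here we borrow the layered poset, the diagonal $0/1$ matrices and the indexing by pairs of layers from \cite{BDO26}. The simplification is that we label single elements rather than pairs, and that one permutation matrix takes the place of Gabriel's theorem.

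Encoding a set by its unit vectors is a standard device. It is how set packing becomes a special case of matroid $k$-parity, see e.g.\ \cite{LSV13}. For the upper bound we claim no new idea: we give the argument of \cite{Dubut20,BDO26} in condensed form.

\section{Preliminaries}

\subsection{Finitary diagrams}

\begin{definition}[\cite{Dubut20}]
A \emph{finitary diagram} $F$ over $\F$ is given by a finite poset $C$, a dimension $F(c)\in\mathbb{N}$ for each $c\in C$, and a matrix $F(c\le c')\in\F^{F(c')\times F(c)}$ for each pair $c\le c'$. We require that $F(c\le c)=I$ and that
\begin{equation}\label{eq:functor}
F(c'\le c'')\,F(c\le c')=F(c\le c'')\qquad\text{whenever } c<c'<c''.
\end{equation}
\end{definition}

If $c=c'$ or $c'=c''$, then the identity in \eqref{eq:functor} holds automatically. All matrices are given entry by entry, so the dimensions are bounded by the input length.

\subsection{Positive finitary formulae}

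Positive object formulae $S$ and morphism formulae $P$ are generated by
\[
S::=[n]P,\qquad\qquad P::=\langle M\rangle P\ \mid\ {?S}\ \mid\ P_1\wedge P_2\ \mid\ \top,
\]
where $n\in\mathbb{N}$ and $M$ is a matrix over $\F$. An object formula is evaluated at an element $c$. A morphism formula is evaluated at an element $c$ together with a matrix $X\in\GL_{F(c)}(\F)$. The rules are those of \cite{Dubut20}:
\begin{enumerate}
\item $F,c\models[n]P$ iff $F(c)=n$ and $F,X,c\models P$ for some $X\in\GL_n(\F)$.
\item $F,X,c\models\langle M\rangle P$ iff there are $c'\ge c$ and $Y\in\GL_{F(c')}(\F)$ such that $M$ has size $F(c')\times F(c)$,
\[
MX=Y\,F(c\le c'),\qquad\text{and}\qquad F,Y,c'\models P.
\]
\item $F,X,c\models{?S}$ iff $F,c\models S$.
\item $F,X,c\models P_1\wedge P_2$ iff $F,X,c\models P_1$ and $F,X,c\models P_2$. The formula $\top$ always holds.
\end{enumerate}
The problem $\posFF_\F$ asks, given $F$, $c$ and a positive object formula $S$, whether $F,c\models S$.

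\subsection{Existential theory of invertible matrices}

An instance of $\genETIM_\F$ is a system of affine linear equations in the entries of unknown square matrices $X_1,\dots,X_k$, whose sizes are given in unary. The question is whether it has a solution over $\F$ in which every $X_i$ is invertible. In the special case $\ETIM_\F$, the system consists of matrix equations $AX_i=X_jB$.

\subsection{Computing over a field}

Our lower bounds use only the entries $0$ and $1$, so they do not depend on how $\F$ is represented. For the upper bounds, we use the conventions implicit in \cite{BDO26}. Matrix arithmetic, determinants and the solution of linear systems take polynomial time, and if $\F$ is infinite, then $K$ distinct elements can be listed in time polynomial in $K$. This holds on Turing machines for each finite field, and for each field of characteristic zero when the inputs are rational, as in \cite{Dubut20}. For an arbitrary infinite field, it holds when field operations have unit cost and a sequence of distinct elements is available.

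\subsection{Exact cover by 3-sets}

An instance of $\XC$ consists of the set $U=\{1,\dots,3k\}$ and a family $\calT$ of three-element subsets of $U$. The question is whether there are $T_1,\dots,T_k\in\calT$ whose union is $U$. By counting, $k$ such sets cover $U$ iff they are pairwise disjoint. This problem is $\NP$-complete \cite[Problem SP2]{GJ79}, and we may assume $k\ge2$. We write
\[
B_i=\{3i-2,\,3i-1,\,3i\},\qquad 1\le i\le k,
\]
for the standard partition of $U$. The sets $B_i$ need not belong to $\calT$.

\section{Overview of results and techniques}

\begin{mainthm}[Theorems~\ref{thm:np} and~\ref{thm:hard}; first proved in \cite{BDO26}]\label{main}
For every field $\F$, the problem $\posFF_\F$ is $\NP$-complete.
\end{mainthm}

\begin{proof}[Proof overview]
For membership, we guess the transitions, solve the resulting linear system, and guess an invertible solution from a small grid. For hardness, the root carries $\F^U$ and has one successor for each $T\in\calT$, reached by projecting onto the coordinates in $T$. The formula asks for an invertible matrix in which each of $k$ blocks of three rows is supported on a member of $\calT$. No column can be zero, so these members cover $U$.
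\end{proof}

\begin{mainthm}[Theorem~\ref{thm:path}; implicit in \cite{BDO26}]
Hardness persists for formulae of the form $[q]\langle M_1\rangle\cdots\langle M_k\rangle\top$ and diagrams in which all dimensions equal $q$.
\end{mainthm}

\begin{proof}[Proof overview]
A chain picks one set $T_i$ in each layer $i$. The rank of the map from layer $i$ to layer $j$ is $|T_i\cap T_j|$ plus a number that does not depend on these choices. The formula prescribes the ranks of the standard partition. Conversely, every exact cover becomes the standard partition after a permutation of $U$.
\end{proof}

The proof of Theorem~\ref{main} is contained in Sections~\ref{sec:etim} and~\ref{sec:mc}.

\section{An algorithm for the existential theory of invertible matrices}\label{sec:etim}

We use the algorithm of \cite{BDO26}. Its analysis needs only a weak form of the Schwartz--Zippel lemma \cite{Schwartz80,Zippel79}, which we prove along the way.

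\begin{theorem}[\cite{BDO26}]\label{thm:etim}
The problem $\genETIM_\F$ is in $\RP$ if $\F$ is infinite, and in $\NP$ for every field $\F$.
\end{theorem}

\begin{proof}
Over a finite field, we guess the matrices and check them. Let $\F$ be infinite. We solve the linear system and reject if it has no solution. Otherwise, we write each solution as one $N\times N$ matrix $\diag(X_1,\dots,X_k)$ and obtain a parametrization of all solutions,
\[
X(t)=A_0+t_1A_1+\dots+t_sA_s,\qquad t\in\F^s,\quad s\le N^2.
\]
We draw $t_1,\dots,t_s$ independently and uniformly from a set $\Sigma\subseteq\F$ of polynomial size with $|\Sigma|>2sN$, and accept iff $\det X(t)\ne0$. A no-instance is never accepted.

For a yes-instance, fix $a\in\F^s$ with $\det X(a)\neq0$ and replace $a_1,\dots,a_s$ by $t_1,\dots,t_s$ one at a time. If the matrix is invertible before step $j$, then its determinant is a nonzero polynomial of degree at most $N$ in the $j$-th coordinate. So step $j$ makes it singular with probability at most $N/|\Sigma|$. Hence we accept with probability at least $1-sN/|\Sigma|>1/2$. Finally, $\RP\subseteq\NP$.
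\end{proof}

\section{Complexity of model checking}\label{sec:mc}

We start with the upper bound, which follows Dubut's reduction to $\ETIM$.

\begin{theorem}\label{thm:np}
For every field $\F$, the problem $\posFF_\F$ is in $\NP$.
\end{theorem}

\begin{proof}
Let $(F,c,S)$ be the input. Call each occurrence of $[n]$ or $\langle M\rangle$ in $S$ an \emph{operator}. Every operator $v$ except the outermost one has a \emph{parent} $u$, the nearest operator enclosing it. The semantic rules use only conjunctions and existential quantifiers, so we can move all quantifiers to the front. Thus $F,c\models S$ iff we can assign to each operator $v$ an element $c_v\in C$ and a matrix $X_v\in\GL_{F(c_v)}(\F)$ such that:
\begin{itemize}
\item if $v$ is $[n]$, then $F(c_v)=n$ and $c_v=c_u$ (for the outermost operator, $c_v=c$);
\item if $v$ is $\langle M\rangle$, then $c_u\le c_v$, the size of $M$ is $F(c_v)\times F(c_u)$, and $MX_u=X_v\,F(c_u\le c_v)$.
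\end{itemize}
We guess the elements $c_v$ and check the conditions that do not involve the matrices $X_v$. What remains is an $\ETIM_\F$-instance of polynomial size, and Theorem~\ref{thm:etim} applies.
\end{proof}

We now come to the reduction that is the point of this paper.

\begin{theorem}\label{thm:hard}
For every field $\F$, the problem $\posFF_\F$ is $\NP$-hard. This holds even if the poset is a root below an antichain and the formula has the form $[n](\langle M_1\rangle\top\wedge\dots\wedge\langle M_k\rangle\top)$.
\end{theorem}

\begin{proof}
Let $(U,\calT)$ be an instance of $\XC$ with $k\ge2$. For a three-element set $T\subseteq U$, let $\Pi_T$ be the $3\times3k$ matrix formed by the rows of the identity matrix with indices in $T$, in increasing order.

\medskip\noindent\textbf{The diagram:}
The poset is $\{r\}\cup\calT$, and its only strict relations are $r<T$ for $T\in\calT$. We set
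\[
F(r)=3k,\qquad F(T)=3,\qquad F(r\le T)=\Pi_T,
\]
and $F(c\le c)=I$ for all $c$. There is no chain of three elements, so \eqref{eq:functor} is vacuous.

\medskip\noindent\textbf{The formula:}
We take
\[
S=[3k]\bigl(\langle\Pi_{B_1}\rangle\top\wedge\dots\wedge\langle\Pi_{B_k}\rangle\top\bigr).
\]
Both $F$ and $S$ can be written down in polynomial time.

\medskip\noindent\textbf{Correctness:}
The product $\Pi_{B_i}X$ is the $i$-th block of three rows of $X$, and the elements of dimension $3$ are exactly the members of $\calT$. So by the semantic rules, $F,r\models S$ iff there are $T_1,\dots,T_k\in\calT$ and $Y_1,\dots,Y_k\in\GL_3(\F)$ such that
\[
X=\begin{pmatrix}Y_1\Pi_{T_1}\\ \vdots\\ Y_k\Pi_{T_k}\end{pmatrix}
\]
is invertible. If some $u\in U$ lies in none of the sets $T_i$, then column $u$ of $X$ is zero. Hence $F,r\models S$ implies that $T_1,\dots,T_k$ cover $U$. Conversely, if $T_1,\dots,T_k\in\calT$ cover $U$, then the choice $Y_1=\dots=Y_k=I$ makes $X$ a permutation matrix, and so $F,r\models S$.
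\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Hardness for formulae without conjunction}

The same source problem also gives hard instances of the shape constructed in \cite{BDO26}.

\begin{theorem}\label{thm:path}
For every field $\F$, the problem $\posFF_\F$ is $\NP$-hard for formulae $[q]\langle M_1\rangle\cdots\langle M_k\rangle\top$ and diagrams with $F(c)=q$ for all $c$, where $q$ is part of the input.
\end{theorem}

\begin{proof}
Let $(U,\calT)$ be an instance of $\XC$ with $k\ge2$.

\medskip\noindent\textbf{The matrices:}
Let $q=3k\binom{k}{2}$, and index the coordinates of $\F^q$ by the triples $(a,b,u)$ with $1\le a<b\le k$ and $u\in U$. For $0\le i\le k$ and $T\subseteq U$, let $D_{i,T}$ be the diagonal $0/1$ matrix that keeps the coordinate $(a,b,u)$ iff
\[
a<i<b\qquad\text{or}\qquad\bigl(i\in\{a,b\}\text{ and }u\in T\bigr).
\]
Let $i<j<l$. A coordinate kept by both $D_{i,T}$ and $D_{l,T''}$ has $a\le i<j<l\le b$, so every $D_{j,T'}$ keeps it too. Hence
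\begin{equation}\label{eq:skip}
(D_{l,T''}D_{j,T'})(D_{j,T'}D_{i,T})=D_{l,T''}D_{i,T}.
\end{equation}
Moreover, for $1\le i<j\le k$ and three-element sets $T,T'$, we have
\begin{equation}\label{eq:rank}
\rk(D_{j,T'}D_{i,T})=\rho_{ij}+|T\cap T'|,
\end{equation}
where $\rho_{ij}$ does not depend on $T$ and $T'$. Indeed, only the pairs $(a,b)$ with $a\le i$ and $j\le b$ contribute. Such a pair contributes $3k$ coordinates if both inequalities are strict, $3$ if exactly one is strict, and $|T\cap T'|$ if $(a,b)=(i,j)$.

\medskip\noindent\textbf{The diagram and the formula:}
The poset consists of $r=(0,\emptyset)$ and the pairs $(i,T)$ with $1\le i\le k$ and $T\in\calT$, where $(i,T)<(j,T')$ iff $i<j$. We set $F(c)=q$ and $F(c\le c)=I$ for all $c$, and
\[
F\bigl((i,T)\le(j,T')\bigr)=D_{j,T'}D_{i,T}\qquad\text{for }i<j.
\]
By \eqref{eq:skip}, this is a diagram. Put $B_0=\emptyset$ and $M_i=D_{i,B_i}D_{i-1,B_{i-1}}$, and let $S=[q]\langle M_1\rangle\cdots\langle M_k\rangle\top$. The construction takes polynomial time. We have $F,r\models S$ iff there are $r=c_0\le c_1\le\dots\le c_k$ and $X_0,\dots,X_k\in\GL_q(\F)$ with
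\begin{equation}\label{eq:path}
M_iX_{i-1}=X_i\,F(c_{i-1}\le c_i),\qquad 1\le i\le k.
\end{equation}

\medskip\noindent\textbf{Correctness:}
Suppose that $T_1,\dots,T_k\in\calT$ partition $U$, and put $T_0=\emptyset$. Choose a permutation $\pi$ of $U$ with $\pi(T_i)=B_i$ for all $i$, and let $X$ be the permutation matrix of $(a,b,u)\mapsto(a,b,\pi(u))$. Then $D_{i,B_i}X=XD_{i,T_i}$ for $0\le i\le k$. So \eqref{eq:path} holds with $c_i=(i,T_i)$ and $X_0=\dots=X_k=X$.

Conversely, suppose that \eqref{eq:path} holds. Each $M_i$ is singular, since $D_{i,B_i}$ drops the coordinates with $i\in\{a,b\}$ and $u\notin B_i$. As $F(c\le c)=I$, this forces $c_{i-1}<c_i$ for all $i$, and therefore $c_i=(i,T_i)$ with $T_i\in\calT$ for $i\geq1$. For $1\le i<j\le k$, equations \eqref{eq:skip} and \eqref{eq:path} give
\[
D_{j,B_j}D_{i,B_i}X_i=M_j\cdots M_{i+1}X_i=X_jD_{j,T_j}D_{i,T_i}.
\]
Comparing ranks with \eqref{eq:rank}, we get $|T_i\cap T_j|=|B_i\cap B_j|=0$. Thus $T_1,\dots,T_k$ partition $U$.
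\end{proof}

\section{Conclusions}

Model checking for positive finitary formulae is hard for an elementary reason: a single change of basis, shared by several conjuncts, can already select an exact cover. Representation theory is not needed, even for formulae without conjunction. Both of our reductions use spaces of unbounded dimension. Over a fixed finite field this is necessary unless $\mathsf{P}=\NP$, because in bounded dimension one can evaluate every subformula at every pair $(X,c)$ in polynomial time. Does the problem remain hard in bounded dimension over the rationals?

\appendix

\section{Upper bounds for bisimilarity}

Bl\"aser, Dutta, and Okyay also prove two upper bounds for bisimilarity. They are not needed above, but both can be read off at once from the tree that \cite{BDO26} uses for finite fields.

Let $F$ and $G$ be finitary diagrams on disjoint posets $C$ and $D$. We consider triples $(c,X,d)$ with $F(c)=G(d)$ and $X\in\GL_{F(c)}(\F)$. A triple $(c',X',d')$ \emph{extends} $(c,X,d)$ if $c\le c'$, $d\le d'$, and $G(d\le d')X=X'F(c\le c')$. A set $R$ of triples is a \emph{bisimulation} if every element of $C\cup D$ occurs in a triple of $R$ and, for each $(c,X,d)\in R$, every element $e$ with $e\ge c$ or $e\ge d$ occurs in a triple of $R$ that extends $(c,X,d)$.

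\begin{theorem}[\cite{BDO26}]
Deciding whether there is a bisimulation between two finitary diagrams is in $\NEXP$ over every field, and in $\PSPACE$ over every finite field.
\end{theorem}

\begin{proof}
Consider forests labeled by triples as follows. For each $e\in C\cup D$ there is one root, whose label contains $e$. A node labeled $(c,X,d)$ has one child for each $e$ with $e>c$ or $e>d$, and the label of this child contains $e$ and extends $(c,X,d)$. A bisimulation allows us to build such a forest from the roots downwards. Conversely, the labels of such a forest form a bisimulation, because every triple extends itself.

Along each edge, $c$ or $d$ increases strictly. So the depth, the number of roots and the number of children of a node are all at most $|C|+|D|$, and the forest has at most exponential size. We guess the forest without its matrices and apply Theorem~\ref{thm:etim} to the equations on its edges. This gives the $\NEXP$ bound. Over a finite field, we instead guess the complete labels in depth-first order and store only the current branch. This takes nondeterministic polynomial space, which equals $\PSPACE$ by Savitch's theorem \cite{Savitch70}.
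\end{proof}

\end{document}
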